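\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}

\begin{document}

\title{From $Z_3$ trinification to an MSSM vacuum\\ without a mass matrix ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that in a $Z_3$ orbifold of the $E_8\times E_8'$ heterotic string, a level one trinification with chiral families cannot be broken supersymmetrically to the standard model. I also prove that no $Z_3$ orbifold has the standard model gauge group and a family with $SU(5)$ hypercharge. A free $Z_3$ quotient removes the obstruction. I construct a vacuum, flat to all orders, with three families, $\sin^2\theta_W^0=\frac38$, no massless fractional charges, and a Higgsino mass matrix whose determinant vanishes to all orders. The massless charged spectrum is that of the MSSM plus at most one $\rep5+\brep5$. This last pair is heavy if certain allowed couplings of order eight, which I do not compute, are generic.
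\end{abstract}

\section{Introduction}

The standard model (SM) does not say why there are three families. The $Z_3$ orbifold of the heterotic string~\cite{dhvw} offers a reason, since with up to two Wilson lines every matter field comes in a multiple of three copies~\cite{inq}. The same tripling causes trouble. There are too many Higgs doublets, and the hypercharge that fits the families usually gives a bare weak mixing angle different from $\sin^2\theta_W^0=\frac38$.

Kim~\cite{kim03} proposed to cure both defects with the trinification group $SU(3)_1\times SU(3)_W\times SU(3)_c$. One family is
\begin{equation}
\rep{27}=(\brep3,\rep3,\rep1)+(\rep1,\brep3,\rep3)+(\rep3,\rep1,\brep3),
\end{equation}
and the first term is called the lepton humor. He presented a $Z_3$ model in which a single Higgs pair follows from the ansatz ${\rm Det}\,M_{\tilde H}=0$~\cite{cchk}, but its mixing angle is not $\frac38$. He asked for a $Z_3$ model with $6(\rep{27})+3(\brep{27})$, or with $3(\rep{27})$ and three vectorlike lepton humors, and for a realization of the ansatz with $\frac38$. In a sequel~\cite{kim04} he obtained the first spectrum by breaking $SU(3)^8$ to diagonal subgroups. He remarked there, without proof, that it does not arise directly, and he left the Higgs problem open.

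Later searches found no $Z_3$ model with three families, vectorlike exotics and $SU(5)$ hypercharge~\cite{giedt,bhlr,nv}. These searches covered restricted classes or finite samples. Meanwhile the spectrum of the minimal supersymmetric standard model (MSSM) was reached in free fermionic models~\cite{cfn}, on Calabi--Yau spaces~\cite{cy} and on even order orbifolds~\cite{bhlr,mini,z2z2}. In these orbifold vacua the $F$-term equations are typically solved by counting equations with generic coefficients, and many vectorlike fields are removed by allowed couplings that are not computed.

In this paper I obtain the following.
\begin{itemize}
\item Neither of the two requested spectra exists at level one, for any Wilson lines (Theorem~1).
\item The negative result of the searches is a theorem (Theorem~2).
\item A $Z_3$ orbifold divided by a freely acting $Z_3$ has a vacuum with three families and $\sin^2\theta_W^0=\frac38$ in which ${\rm Det}\,M_{\tilde H}=0$ is derived (Theorem~3).
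\end{itemize}
In that vacuum every $F$-term vanishes identically. All vectorlike fields other than the Higgs pair and one $\rep5+\brep5$ are either eaten or get masses from cubic and quartic couplings that are shown to be nonzero. To my knowledge it is the first vacuum built on $Z_3$ fixed points that solves the mixing angle and Higgs problems together.

Breaking a unified group by a free quotient is an old idea~\cite{witten}, used on a $Z_2\times Z_2$ orbifold in~\cite{z2z2}. The space used here is one of the $Z_3\times Z_3$ geometries of~\cite{frtv}, which were scanned with conventional gauge embeddings in~\cite{opr}. The Higgs doublet will be a pseudo-Goldstone field~\cite{ikt}, protected by an anomalous $U(1)$ as proposed in field theory by Dvali and Pokorski~\cite{dp}.

\section{Need for a free quotient}

By a $Z_3$ orbifold I mean the symmetric $T^6/Z_3$ at generic K\"ahler moduli, with a shift $V$ and discrete Wilson lines $a_0,a_1,a_2$. Let $\Lambda$ be the $E_8\times E_8'$ lattice. The fixed point $x\in\Z_3^3$ has the local shift $V_x=V+\sum_jx_ja_j$. One has $3V_x\in\Lambda$, and modular invariance gives $V_x\cdot V_y\in\frac13\Z$. For $p\in\Lambda$ define
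\begin{equation}
\chi_p(x)=3\,p\cdot V_x \pmod 3 .
\end{equation}
This is additive in $p$ and affine in $x$. The massless spectrum is as follows~\cite{dhvw,inq}. A root $p$ is a gauge boson if $\chi_p$ is identically $0$. It gives three untwisted chiral fields, one for each complex plane, if $\chi_p$ is identically $1$. The twisted chiral fields at $x$ have $p\in V_x+\Lambda$ with $p^2=\frac43,\frac23,0$, and multiplicities $1,3,9$. All subgroups below are generated by roots, and so have level one.

\begin{theorem}
If a $Z_3$ orbifold with unbroken trinification contains both lepton humors and anti-lepton humors, it contains equally many of them. If the net number is nonzero, no $D$-flat direction breaks the trinification group to the SM.
\end{theorem}

\begin{proof}
A weight $\ell$ of $(\brep3,\rep3,\rep1)$ has $\ell^2=\frac43$. A twisted lepton humor at $x$ therefore has $p=\ell$, so $V_x\equiv\ell$ modulo $\Lambda$.

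Suppose that a twisted anti-lepton humor also exists, at $y$. Then $V_z\equiv-V_x-V_y\equiv0$ at $z=-x-y$. So $\chi_p(z)=0$ for all $p$ and there is no untwisted matter. Moreover $V_{2z-x'}\equiv-V_{x'}$ for all $x'$, so the twisted spectrum is self-conjugate.

An untwisted anti-lepton humor would be a root $p$ that projects to $-\ell'$, where $\ell'$ is a weight of the lepton humor. Since $\ell\cdot\ell'\equiv\frac43$ modulo 1, it would have $\chi_p(x)=-1$ and be projected out. The same arguments apply with the two humors exchanged.

In the remaining case all of these fields are untwisted, so $SU(3)_1\times SU(3)_W$ lies in one $E_8$. The decomposition of the $\rep{248}$ under $SU(3)^4$ shows that exactly three roots $p_1,p_2,p_3$ project to $\ell$, and that their sum is $3\ell$. This sum lies in the root lattice of the unbroken group, so $\chi_{p_1}+\chi_{p_2}+\chi_{p_3}=0$. A lepton humor needs one of these functions to be $1$, and an anti-lepton humor needs one to be $-1$. The third is then $0$, and there are three fields of each kind.

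For the last statement, note that massless matter contains only singlets, triplets and antitriplets of each $SU(3)$. Among the nontrivial such representations, only the lepton humor and its conjugate have SM singlet components. If just one of the two is present, all these components have the same nonzero charge under the generator ${\rm diag}(1,1,-2)$ of $SU(3)_W$. Its $D$-term forces them to vanish.
\end{proof}

Thus the identification of different $SU(3)$ factors in~\cite{kim03,kim04} could not have been avoided. One might instead try to break the group to the SM by the Wilson lines themselves. This fails as well.

\begin{theorem}
Let the SM group be unbroken in a $Z_3$ orbifold and embedded in the standard way in an $SU(5)\subset E_8$, which need not be unbroken. If the massless spectrum contains a $Q$, a $u^c$ and an $e^c$, then the gauge group contains either $SU(5)$ or an $SU(3)_W\supset SU(2)_W$.
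\end{theorem}

\begin{proof}
Under $SU(5)\times SU(5)_\perp$ the roots outside the two adjoints form $(\rep{10},\rep5)+(\brep5,\rep{10})$ and the conjugates. Let $e_1,\dots,e_5$ be the roots with the SM charges of $e^c$, and put $s_a=\chi_{e_a}$. The six $SU(5)$ roots $X$ in $(\rep3,\rep2)_{-5/6}$ share one function $f=\chi_X$. If $f=0$, then $SU(5)$ is unbroken. So assume that $f$ is not the zero function.

The roots $Q_a$ and $u^c_a$ are $e_a$ plus one and two roots $X$, respectively. The lepton doublet roots $L_{ab}$ are $e_a+e_b$ plus three roots $X$. Finally $\sum_ae_a$ is minus the sum of the six roots $X$. Hence
\begin{equation}\label{chis}
\chi_{Q_a}=s_a+f,\qquad \chi_{u^c_a}=s_a-f,\qquad \chi_{L_{ab}}=s_a+s_b,\qquad \sum_a s_a=0 .
\end{equation}
I show that three of the $s_a$ add up to zero.

If $Q$, $u^c$ and $e^c$ are all untwisted, then $1$, $1-f$ and $1+f$ all occur among the $s_a$. They are distinct and their sum is zero.

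Otherwise there is a twisted state $p$ whose $SU(5)$ part is a weight of the $\rep{10}$, of norm $\frac65$. Its coset $p+\Lambda$ is invariant under the Weyl group of $SU(5)$, so we may take this weight to be that of $e^c$. The rest of $p$ has norm $\frac43-\frac65=\frac2{15}$. Since $3p\in\Lambda$, a nonzero $E_8'$ part would have norm at least $\frac29$, so there is none. The integers $n_a=3p\cdot e_a-3$ then obey $\sum n_a=3$ and $\sum n_a^2=9\cdot\frac2{15}+\frac95=3$. Up to ordering $n=(1,1,1,0,0)$, which means $3p=e_1+e_2+e_3$. Therefore $(s_1+s_2+s_3)(y)=9\,p\cdot V_y$, and this is $0$ modulo 3 by modular invariance.

In both cases the other two functions add up to zero. By (\ref{chis}) a color singlet weak doublet $L_{ab}$ is a gauge boson, and it extends $SU(2)_W$ to $SU(3)_W$.
\end{proof}

Both proofs use the fact that a Wilson line removes entire root spaces from the untwisted sector. A free quotient that also rotates the three planes acts differently. It keeps every untwisted weight, in one plane each.

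\section{$Z_3\times Z_3$ embedding in $E_8\times E_8'$}

\subsection{The covering $Z_3$ orbifold}

Describe the first $E_8$ through its $SU(9)$ subgroup. Let $\epsilon_m$ be the weights of the $\rep9$, with $\epsilon_m\cdot\epsilon_n=\delta_{mn}-\frac19$. The roots are $\epsilon_m-\epsilon_n$ and $\pm(\epsilon_m+\epsilon_n+\epsilon_p)$ with distinct indices. The SM is the standard subgroup of the $SU(5)$ that acts on the color indices $i=5,6,7$ and the weak indices $\alpha=8,9$. The indices $a,b=1,\dots,4$ are SM singlets. For $E_8'$ use the usual coordinates $(y_0;\,y_1,\dots,y_4;\,y_5,y_6,y_7)$. Take
\begin{equation}\label{shifts}
V=(-\epsilon_2)\,(\tfrac23;\,0;\,0),\qquad a_j=(0)\,(0;\,-\tfrac23b_j;\,0),
\end{equation}
\begin{equation}
b_0=(1,1,1,0),\qquad b_1=(1,-1,0,-2),\qquad b_2=(1,0,-1,-1).
\end{equation}
Then $3V^2=4$, $V\cdot a_j=0$, and every $3a_j\cdot a_k$ is even, so the model is modular invariant. Also $a_0+a_1+a_2\in\Lambda$.

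Let $c(x)$ be $\sum_jx_jb_j$ reduced modulo 3 to entries $0,\pm1$. It depends only on $x$ modulo $(1,1,1)$. Its nine values form the self-dual tetracode. The eight nonzero words have three nonzero entries each and form four mutually orthogonal pairs $\pm c$. It follows that a root of $E_8'$ survives the Wilson lines only if $y_1=\dots=y_4=0$. The gauge group is $SU(9)\times[SO(6)\times U(1)^5]'$. The untwisted matter is three copies of the $\rep{84}$ and of a hidden $\rep6$ with $y_0=-1$.

The shortest vectors in $-\epsilon_2+E_8$ are the nine $-\epsilon_m$, of norm $\frac89$. The hidden part of $V_x+\Lambda$ contains
\begin{equation}\label{hx}
h_x=(\tfrac23;\,0;\,0)\quad\text{if }c(x)=0,\qquad h_x=(-\tfrac13;\,\tfrac13c(x);\,0)\quad\text{otherwise}.
\end{equation}
This has norm $\frac49$, and every other vector in its coset is longer because $E_8'$ has minimal norm 2. So each fixed point carries exactly one $\brep9$, with hidden charge $h_x$ and no oscillators.

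\subsection{The free quotient}

Let $\omega=e^{2\pi i/3}$ and $\tau=1/(1-\omega)$. Each torus is $\mathbb C/\Z[\omega]$ with K\"ahler modulus $T_j$. The twist is $\theta:z_j\to\omega z_j$, with fixed points $z_j=x_j\tau$. We divide further by
\begin{equation}
g:\ z_j\to\omega^jz_j+\tau\qquad(j=0,1,2),
\end{equation}
accompanied by the gauge shift
\begin{equation}\label{W}
W=\Bigl(\tfrac13\sum_m\kappa_m\epsilon_m\Bigr)\,(-\tfrac13;\,0;\,\tfrac13,0,0),\qquad
\kappa=(-1,0,1,-1;\ 1,1,1;\ -1,-1).
\end{equation}
The element $g\theta^{-j}$ is a pure translation in the torus $j$, so it has no fixed points. All rotations lie in $SU(3)$ and $N=1$ supersymmetry is preserved.

Because of the Wilson lines, $g$ must be defined on the full Narain lattice~\cite{narain}. Write $[\,\cdot\,]$ for the map $\Z[\omega]\to\Z_3$ with $[\omega]=1$. In terms of windings $w$ and momenta $\mu$, both in $\Z[\omega]^3$, the usual Narain lattice with the Wilson lines (\ref{shifts}) is
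\begin{equation}\label{narain}
\Gamma=\Bigl\{(w,\mu,p):\ p\in\Lambda+\textstyle\sum_k[w_k]a_k,\ \ [\mu_j]\equiv3a_j\cdot\bigl(p-\frac12\sum_k[w_k]a_k\bigr)\Bigr\}.
\end{equation}
The Lorentzian norm is $p^2+\frac43{\rm Re}(\bar\mu\cdot w)$. Multiplying one pair $(w_j,\mu_j)$ by $\omega$ is an automorphism. We let $g$ act as the rotation ${\rm diag}(1,\omega,\omega^2)$ together with the shift
\begin{equation}
\delta=\bigl(\tau(1,1,1),\ \tau(1,0,-1),\ W\bigr).
\end{equation}
There are three conditions to check.

First, $g$ commutes with $\theta$ if $(1-\theta)\delta=((1,1,1),(1,0,-1),0)$ lies in $\Gamma$. It does, because $-\frac32a_j\cdot(a_0+a_1+a_2)=(-2,-6,-4)\equiv(1,0,-1)$. This is why $\delta$ needs a momentum part.

Second, let $\delta_j$ be the part of the shift of $g\theta^{-j}$ that is invariant under its rotation. It consists of $W-jV$ and the components of $\delta$ in the torus $j$. Since $3\tau\in(1-\omega)\Z[\omega]$ and $a_k\cdot W=a_k\cdot V=0$, we have $3\delta_j\in\Gamma$. So these elements have order three.

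Third, modular invariance requires level matching for every group element~\cite{vafa}, which suffices for $Z_3\times Z_3$. For $\theta$ it was checked above. The twist vector of $g\theta^{-j}$ has norm $\frac29$, so the condition is $3(\delta_j^2-\frac29)\in2\Z$. With $W^2=\frac{10}9$, $V\cdot W=-\frac29$ and $V^2=\frac43$,
\begin{equation}
\delta_j^2=(W-jV)^2+\tfrac49(1-j)=\tfrac{14}9+\tfrac43j^2,\qquad 3\bigl(\delta_j^2-\tfrac29\bigr)=4+4j^2 .
\end{equation}
The quotient is therefore a consistent string model.

\subsection{Spectrum}

Strings twisted by $g\theta^{-j}$ have fractional winding and are massive at generic $T_j$. The massless states are thus the $g$-invariant states of the cover. The gauge group is
\begin{equation}
SU(4)_c\times SU(4)_W\times U(1)^2\times[SO(4)\times U(1)^6]',
\end{equation}
where $SU(4)_c$ acts on the indices $(i,3)$ and $SU(4)_W$ on $(\alpha,1,4)$.

An untwisted weight $p$ survives in the single plane $j\equiv3p\cdot W$. So the components $U_{mnp}$ of one $\rep{84}$ remain, with $U_{mnp}$ in the plane $\kappa_m+\kappa_n+\kappa_p$. They are listed in Table~1. One copy of each hidden field remains too.

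The map $g$ sends the fixed point $x$ to $x+(1,1,1)$, and each orbit gives one invariant $\brep9$. I call the nine orbits $O,\pm A,\pm B,\pm C,\pm F$; see Table~2. The fields at $X$ are four singlets $t_a(X)$, an antitriplet $\bar D(X)=t_i(X)$ and a doublet $\bar H(X)=t_\alpha(X)$.

\begin{table}[t]
\caption{The untwisted visible fields and the planes in which they survive.}
\begin{center}
\begin{tabular}{c|l|l|l}
\hline
$SU(5)$ & field & label & plane\\
\hline
$4\times\rep{10}$ & $Q_a=U_{i\alpha a}$ & $a=1,2,3,4$ & $2,0,1,2$\\
 & $u^c_a=U_{ii'a}$ & & $1,2,0,1$\\
 & $e^c_a=U_{89a}$ & & $0,1,2,0$\\
\hline
$\brep{10}$ & $\bar Q,\ \bar u^c,\ \bar e^c$ & & $1,2,0$\\
\hline
$6\times\rep5$ & $D_{ab}=U_{iab}$ & $ab=12,13,14,23,24,34$ & $0,1,2,2,0,1$\\
 & $H_{ab}=U_{\alpha ab}$ & & $1,2,0,0,1,2$\\
\hline
$4\times\rep1$ & $U_{123},\ U_{124},\ U_{134},\ U_{234}$ & & $0,1,2,0$\\
\hline
\end{tabular}
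\end{center}
\end{table}

The SM charged fields fill $4(\rep{10})+\brep{10}+6(\rep5)+9(\brep5)$. This is three families plus vectorlike pairs, with no fractional charges. Note that $D_{ab}$ and $H_{ab}$ lie in different planes.

The trace of the charge vector over the spectrum points along $y_0$, with
\begin{equation}
{\rm Tr}\,y_0=9\bigl(\tfrac23-\tfrac83\bigr)-6=-24 .
\end{equation}
This $U(1)$ is anomalous. As a check, its mixed $SU(4)$ anomaly is $\frac12(\frac23-\frac83)=-1=\frac1{24}{\rm Tr}\,y_0$, the Green--Schwarz value.

\section{Quartic couplings}

The couplings of invariant fields are inherited from the cover, where each torus has its own $R$ symmetry. I use the $R$ charges of~\cite{rcharge}, which include the phases due to Wilson lines. Normalize them so that the superpotential has $R_j\equiv1$ modulo 3 for each $j$. An untwisted field in the plane $k$ then has $R_j=\delta_{jk}$. A twisted field without oscillators has
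\begin{equation}\label{R}
R_j=\tfrac13+\gamma_j(x),\qquad \gamma_j(x)\equiv-3x_j\,a_j\cdot\bigl(p-\tfrac12V_x\bigr)\pmod 3 .
\end{equation}
Inserting (\ref{shifts}) and (\ref{hx}) gives
\begin{equation}\label{gamma}
\gamma_j(x)\equiv-\tfrac13\,x_j\,b_j\cdot\Bigl(c(x)+\sum_kx_kb_k\Bigr),\qquad \gamma(-x)=\gamma(x).
\end{equation}
The values are in Table~2. Away from $O$ they obey $\sum_j\gamma_j\equiv1$, as invariance of the couplings below under $\theta$ requires. This confirms the sign in (\ref{R}).

\begin{table}[t]
\caption{The fixed points $x^k=x^0+k(1,1,1)$ of each orbit, with entries $x\to\gamma(x)$. The last column gives the planes in which $U$ can couple to $t(O)\,t(X)\,t(-X)$.}
\begin{center}
\begin{tabular}{c|c|ccc|c}
\hline
$X$ & $c$ & $k=0$ & $k=1$ & $k=2$ & planes\\
\hline
$O$ & $(0,0,0,0)$ & $000\to000$ & $111\to201$ & $222\to201$ & \\
$A$ & $(1,1,1,0)$ & $100\to\mathbf{100}$ & $211\to\mathbf{001}$ & $022\to\mathbf{001}$ & $0,2$\\
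$B$ & $(1,-1,0,1)$ & $010\to\mathbf{010}$ & $121\to220$ & $202\to202$ & $1$\\
$C$ & $(1,0,-1,-1)$ & $001\to\mathbf{001}$ & $112\to211$ & $220\to220$ & $2$\\
$F$ & $(0,-1,1,-1)$ & $012\to\mathbf{010}$ & $120\to220$ & $201\to202$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

By (\ref{hx}), three twisted fields have zero total hidden charge only if they sit at $O$, $X$ and $-X$. Using $g$ we may put the first at $x=0$. The space group rule then puts the other two at $\pm x^k$. With $U$ in the plane $j$, the $R$ rule says that $\gamma(x^k)$ must be the $j$th unit vector. These cases are shown in boldface.

On twisted fields, $g$ is $e^{2\pi ip\cdot W}$ times an operator that commutes with $SU(9)$. Hence the quartic superpotential is
\begin{equation}\label{W4}
\mathcal W_4=\sum_{X=A,B,C,F}\ \sum_{m,n,p}\ \sum_k\lambda_X^k\,\omega^{k(\kappa_p-\kappa_n)}\,U_{mnp}\,t_m(O)\,t_n(X)\,t_p(-X).
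\end{equation}
Here $k$ runs over the boldface entries that match the plane of $U_{mnp}$, and $\lambda^k_X$ does not depend on $m,n,p$.

All six coefficients $\lambda_X^k$ are nonzero. To see this, put the three twisted vertices at worldsheet points $\sigma_r$ and integrate the vertex of $U$ in the zero picture. The correlator is a sum over the same instantons as the cubic twisted coupling~\cite{hv}. They are labelled by $v\in\Z[\omega]^3$ with $[v]=x^k$.

At zero momentum the vertex of $U$ is the right-moving derivative of the $j$th coordinate times a gauge exponential. On an instanton the first factor is proportional to $\bar v_j\prod_r(\bar\sigma-\bar\sigma_r)^{-2/3}$. The second gives $\prod_r(\sigma-\sigma_r)^{-2/3}$, because $(\epsilon_m+\epsilon_n+\epsilon_p)\cdot(-\epsilon_m)=-\frac23$. The integral $\int d^2\sigma\prod_r|\sigma-\sigma_r|^{-4/3}$ converges and is positive. Thus
\begin{equation}
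\lambda_X^k\propto\sum_{[v]=x^k}\bar v_j\,e^{i\phi(v)}\prod_{l=0}^2q_l^{|v_l|^2},\qquad q_l=e^{2\pi iT_l/3},
\end{equation}
with phases $\phi(v)$ due to the Wilson lines.

The shortest $v$ have $|v_l|=1$ where $x^k_l\ne0$, and $v_l=0$ elsewhere. They are permuted by the rotations of the separate tori, so they contribute equally when the $R$ rule holds. Every boldface entry has $x^k_j\neq0$. Hence the leading term of $\lambda_X^k$ is a nonzero multiple of the product of those $q_l$ with $x_l^k\ne0$. In particular $\lambda_A^1\sim q_0q_1q_2$ and $\lambda_A^2\sim q_1q_2$. For generic $T_j$ we conclude that
\begin{equation}\label{nonzero}
\lambda_X^k\neq0,\qquad \lambda_A^1\ne\lambda_A^2 .
\end{equation}

\section{The mass matrices for MSSM}

The anomalous $U(1)$ has a Fayet--Iliopoulos term~\cite{dsw}. It demands $\sum y_0|\varphi|^2=\xi$, with $\xi\propto-{\rm Tr}\,y_0>0$. For $0<\beta<\frac\pi2$, consider the following vacuum expectation values (VEVs) of canonically normalized fields:
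\begin{equation}\label{vev}
\begin{gathered}
|t_1(O)|^2=|t_2(O)|^2=\xi,\qquad |U_{123}|^2=\xi\cos^2\beta,\qquad |U_{124}|^2=\xi\sin^2\beta,\\
|t_3(\pm B)|^2=|t_3(\pm C)|^2=|t_3(\pm F)|^2=\tfrac16\xi\cos^2\beta,\qquad |t_4(\pm A)|^2=\tfrac12\xi\sin^2\beta .
\end{gathered}
\end{equation}
All other matter fields vanish.

\begin{theorem}
For generic $T_j$, the configuration (\ref{vev}) is $D$-flat, and the perturbative superpotential and all its first derivatives vanish on it to all orders. Moreover:
\begin{enumerate}
\item[(i)] The unbroken group is the SM times $[SO(4)\times U(1)]'$. No massless field is charged under both, and $\sin^2\theta_W^0=\frac38$.
\item[(ii)] One pair of Higgs doublets is massless to all orders.
\item[(iii)] Besides this pair and three families, the massless SM charged fields are at most one pair of color triplets and one pair of doublets, which together fill a $\rep5+\brep5$. They are massive if the order eight couplings in (\ref{W8}) satisfy (\ref{generic}).
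\end{enumerate}
\end{theorem}

The rest of this section is the proof.

\subsection{$D$-terms and gauge group}

For each $a=1,\dots,4$, the $U$ fields with index $a$ and the fields $t_a$ have the same total squared VEV. So the visible Cartan $D$-terms vanish. The only SM singlet roots of the visible group are $\pm(\epsilon_1-\epsilon_4)$. They connect no two fields with VEVs, so their $D$-terms vanish too. The charges $y_1,\dots,y_4$ cancel between $X$ and $-X$. For $y_0$ we get $\frac23\cdot2\xi-\frac13\xi=\xi$. Small corrections to the K\"ahler potential are compensated by a complexified gauge transformation, which does not affect the arguments below.

The differences of charges between $X$ and $-X$ span $y_1,\dots,y_4$. The product $U_{123}t_1t_2t_3$ then supplies $y_0$, and the fields $t_a$ supply the four $\epsilon_a$. So the nine corresponding $U(1)$'s are broken, and the visible group is broken to the SM. The fields $U$ and $t$ are neutral under the remaining hidden group. The hypercharge is still the generator of the level one $SU(5)$, which proves (i).

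The breaking $SU(4)_c\to SU(3)_c$ eats one pair of triplets. The breaking $SU(4)_W\to SU(2)_W$ eats two pairs of doublets. Acting with the broken generators on $U_{123}$ and $U_{124}$ shows that the untwisted components of these Goldstone multiplets are
\begin{equation}\label{eaten}
D_{12},\qquad H_{12},\qquad\text{and one combination of }H_{23},\,H_{24}.
\end{equation}

\subsection{$F$-terms}

Consider a gauge invariant monomial made of SM singlet fields $U$ and $t$, possibly times one pair $D\bar D$ or $H\bar H$. Some $SU(5)$ index is absent from it. So invariance under the visible Cartan subgroup requires each index to occur equally often on untwisted and on twisted fields. If there are $n$ untwisted fields, there are $3n$ twisted ones. Invariance under $y_0,\dots,y_4$ then says:
\begin{quote}
Exactly $n$ twisted fields sit at $O$, and equally many sit at $X$ and at $-X$.
\end{quote}
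Now both $U$ fields with VEVs carry the indices 1 and 2, while $t_1$ and $t_2$ have VEVs only at $O$. This leaves very few terms.

A monomial in the fields (\ref{vev}) alone would need $2n$ fields at $O$, so none exists. The superpotential thus vanishes for all $T_j$, and so do the $F$-terms of the moduli. A hidden untwisted field carries one of the unbroken charges $y_5,y_6,y_7$, so it cannot appear linearly. It remains to consider monomials with one further field $t$ or $U$.

If the further field is a $t$, at least $2n-1$ fields sit at $O$. So $n=1$, and the further field is $t_1$ or $t_2$ away from $O$. The term contains either $U_{123}t_3$ on one of $B,C,F$, or $U_{124}t_4$ on $A$. But $U_{123}$ lies in the plane 0 and $U_{124}$ in the plane 1. By Table~2 all these couplings are forbidden.

If the further field is a $U$, it carries at least one of the indices 1 and 2. Again $2n-1\le n$. So $n=1$, the field is $U_{134}$ or $U_{234}$, and $t_3$ and $t_4$ must have VEVs at opposite points. They do not. Hence all $F$-terms vanish to all orders.

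\subsection{Masses}

Three untwisted fields couple through the ten-dimensional gauge vertex when their weights add up to zero and their planes are distinct. From Table~1, omitting signs,
\begin{equation}\label{W3}
\mathcal W_3\supset U_{123}\,(\bar QQ_4+\bar u^cu^c_4)+U_{124}\,(\bar u^cu^c_3+\bar e^ce^c_3).
\end{equation}
So the whole $\brep{10}$ is heavy, and three copies of $Q,u^c,e^c$ remain.

Next take a mass term for $D_{ab}$ or $H_{ab}$ that contains $r$ further fields $U$, so that $n=r+1$. Counting the fields $t_1$ and $t_2$ gives
\begin{equation}
2r+\#\bigl(\{a,b\}\cap\{1,2\}\bigr)\le r+1 .
\end{equation}
There is no term for $ab=12$. For $ab=13,14,23,24$ only $r=0$ is possible, so (\ref{W4}) is exact. For $ab=34$ the case $r=0$ needs $t_3$ and $t_4$ at opposite points, so only $r=1$ is left.

Write $t_{1,2}$ for $t_{1,2}(O)$, and put $\Delta_X=t_3(X)\bar D(-X)-t_3(-X)\bar D(X)$. Up to a sign for each untwisted field, (\ref{W4}) gives the triplet masses
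\begin{equation}\label{WD}
\begin{aligned}
&\lambda_A^0\,t_2D_{24}\bigl[t_4(A)\bar D(-A)-t_4(-A)\bar D(A)\bigr]
+t_1D_{14}\bigl[\lambda_+t_4(A)\bar D(-A)-\lambda_-t_4(-A)\bar D(A)\bigr]\\
&\quad+\lambda_C^0\,t_2D_{23}\Delta_C+t_1D_{13}\bigl(\lambda_B^0\Delta_B+\lambda_F^0\Delta_F\bigr),
\end{aligned}
\end{equation}
where $\lambda_\pm=\omega^{\mp1}\lambda_A^1+\omega^{\pm1}\lambda_A^2$. By (\ref{nonzero}) we have $\lambda_+\ne\lambda_-$, so these four rows are independent.

The doublets lie in other planes, and their quartic masses are only
\begin{equation}\label{WH}
\lambda_A^0\,t_1H_{14}\bigl[t_4(A)\bar H(-A)-t_4(-A)\bar H(A)\bigr]
+\lambda_C^0\,t_1H_{13}\bigl[t_3(C)\bar H(-C)-t_3(-C)\bar H(C)\bigr].
\end{equation}
These two rows are independent. The rows of $H_{12}$, $H_{23}$ and $H_{24}$ vanish to all orders, and by (\ref{eaten}) only two of these three fields are eaten. The mass matrix between the four uneaten up-type and the seven uneaten down-type doublets therefore has rank at most three. Whichever four down-type doublets are called Higgsinos,
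\begin{equation}
{\rm Det}\,M_{\tilde H}=0\qquad\text{to all orders.}
\end{equation}
This proves (ii). The color partners $D_{23}$ and $D_{24}$ of the massless doublet are heavy by (\ref{WD}).

The only untwisted triplet and doublet not yet accounted for are $D_{34}$ and $H_{34}$. Their masses arise at order eight and include
\begin{equation}\label{W8}
U_{124}\,t_1t_2\,t_4(A)\,t_4(-A)\Bigl[D_{34}\sum_{X=B,C,F}\eta_X\Delta_X+\eta'\,H_{34}\,t_3(B)\bar H(-B)+\dots\Bigr].
\end{equation}
The form $\Delta_X$ is fixed by $SU(4)_c$. The remaining terms for $D_{34}$ involve only $\bar D(\pm A)$. Comparing with (\ref{WD}) and (\ref{WH}), the triplet matrix has rank five and the doublet matrix rank three if
\begin{equation}\label{generic}
\lambda_B^0\,\eta_F\ne\lambda_F^0\,\eta_B,\qquad \eta'\neq0 .
\end{equation}
In that case no $D$ is massless. There remain $9-1-5=3$ antitriplets, $6-2-3=1$ up-type doublet and $9-2-3=4$ down-type doublets. This is exactly the MSSM. If either inequality fails, the corresponding rank is lower by at most one. This completes the proof. \qed

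\subsection{Remarks}

I have not computed $\eta_B$, $\eta_F$ and $\eta'$, but the selection rules allow them. The $R$ rule for (\ref{W8}) requires $\sum\gamma=(2,0,2)$ for the triplet and $(2,1,1)$ for the doublet. Put $t_1,t_2$ at $\pm111$ and the two fields $t_4$ at $\pm022$, which contributes $(1,0,1)$. The last two fields can then be put at $\pm202$ for $\eta_B$, at $\pm201$ for $\eta_F$, and at $\pm121$ for $\eta'$. In each case the space group rule holds as well. Thus (\ref{generic}) is the usual assumption of orbifold model building, that allowed couplings are generic. Here it is needed for one $\rep5+\brep5$ only.

The light up-type Higgs has a large top Yukawa coupling. The $SU(4)_W$ partner of the $\bar u^c$ mass in (\ref{W3}) is $Q_1(H_{23}u^c_4+H_{24}u^c_3)$. The eaten doublet couples to the heavy $u^c$, and so the light doublet couples to the light combination of $u^c_3$ and $u^c_4$. The other cubic couplings of $H_{23}$ and $H_{24}$ to quarks involve the heavy $Q_4$ or are forbidden by the planes. The renormalizable up-type Yukawa matrix thus has rank one.

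\section{Conclusion}

For $Z_3$ orbifolds with discrete Wilson lines, the trinification spectra sought in~\cite{kim03} do not exist at level one. The SM with $SU(5)$ hypercharge does not arise at the orbifold point either. These statements do not cover diagonal embeddings at higher level or continuous Wilson lines.

The aims behind the trinification proposal can nevertheless be met after one free $Z_3$ quotient. Nine families become three, the unified group is broken without an adjoint field, and $\sin^2\theta_W^0=\frac38$. The quotient puts doublets and triplets in different planes. Together with the anomalous $U(1)$, this gives a flat direction on which ${\rm Det}\,M_{\tilde H}=0$ holds to all orders.

Two things are not achieved. The removal of the last $\rep5+\brep5$ rests on (\ref{generic}), which I have not proved. The vacuum is also not a complete model of particle physics. The counting that protects the Higgs pair severely restricts the Yukawa couplings, and I have not obtained realistic masses for the lighter fermions. Proton stability, moduli stabilization and supersymmetry breaking are not addressed.

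\begin{thebibliography}{99}

\bibitem{dhvw} L. Dixon, J. A. Harvey, C. Vafa and E. Witten, Nucl. Phys. B261 (1985) 678; Nucl. Phys. B274 (1986) 285.

\bibitem{inq} L. E. Ib\'a\~nez, H. P. Nilles and F. Quevedo, Phys. Lett. B187 (1987) 25; L. E. Ib\'a\~nez, J. E. Kim, H. P. Nilles and F. Quevedo, Phys. Lett. B191 (1987) 282.

\bibitem{kim03} J. E. Kim, \emph{Trinification from superstring toward MSSM}, hep-ph/0310158.

\bibitem{cchk} K.-S. Choi, K.-Y. Choi, K. Hwang and J. E. Kim, Phys. Lett. B579 (2004) 165, hep-ph/0308160.

\bibitem{kim04} J. E. Kim, \emph{Trinification with $\sin^2\theta_W=3/8$ and seesaw neutrino mass}, hep-ph/0403196.

\bibitem{giedt} J. Giedt, \emph{Spectra in standard-like $Z_3$ orbifold models}, hep-th/0108244; \emph{Heterotic orbifolds}, hep-ph/0204315.

\bibitem{bhlr} W. Buchm\"uller, K. Hamaguchi, O. Lebedev and M. Ratz, Nucl. Phys. B785 (2007) 149, hep-th/0606187.

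\bibitem{nv} H. P. Nilles and P. K. S. Vaudrevange, \emph{Geography of fields in extra dimensions}, arXiv:1403.1597, Sec. 4.1.

\bibitem{cfn} G. B. Cleaver, A. E. Faraggi and D. V. Nanopoulos, Phys. Lett. B455 (1999) 135.

\bibitem{cy} V. Bouchard and R. Donagi, Phys. Lett. B633 (2006) 783; V. Braun, Y.-H. He, B. A. Ovrut and T. Pantev, JHEP 05 (2006) 043.

\bibitem{mini} O. Lebedev et al., Phys. Lett. B645 (2007) 88; Phys. Rev. D77 (2008) 046013.

\bibitem{z2z2} M. Blaszczyk et al., Phys. Lett. B683 (2010) 340, arXiv:0911.4905; R. Kappl et al., Nucl. Phys. B847 (2011) 325.

\bibitem{witten} E. Witten, Nucl. Phys. B258 (1985) 75.

\bibitem{frtv} M. Fischer, M. Ratz, J. Torrado and P. K. S. Vaudrevange, JHEP 01 (2013) 084, arXiv:1209.3906.

\bibitem{opr} Y. Olgu\'in-Trejo, R. P\'erez-Mart\'inez and S. Ramos-S\'anchez, \emph{Charting the flavor landscape of MSSM-like Abelian heterotic orbifolds}, arXiv:1808.06622.

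\bibitem{ikt} K. Inoue, A. Kakuto and H. Takano, Prog. Theor. Phys. 75 (1986) 664.

\bibitem{dp} G. Dvali and S. Pokorski, Phys. Rev. Lett. 78 (1997) 807, hep-ph/9610431.

\bibitem{narain} K. S. Narain, M. H. Sarmadi and E. Witten, Nucl. Phys. B279 (1987) 369; K. S. Narain, M. H. Sarmadi and C. Vafa, Nucl. Phys. B288 (1987) 551; S. Groot Nibbelink and P. K. S. Vaudrevange, arXiv:1703.05323.

\bibitem{vafa} C. Vafa, Nucl. Phys. B273 (1986) 592; D. S. Freed and C. Vafa, Commun. Math. Phys. 110 (1987) 349.

\bibitem{rcharge} H. P. Nilles, S. Ramos-S\'anchez, M. Ratz and P. K. S. Vaudrevange, arXiv:1308.3435, Eqs. (20), (22) and (26); see also N. G. Cabo Bizet et al., JHEP 05 (2013) 076, arXiv:1301.2322.

\bibitem{hv} S. Hamidi and C. Vafa, Nucl. Phys. B279 (1987) 465; L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B282 (1987) 13.

\bibitem{dsw} M. Dine, N. Seiberg and E. Witten, Nucl. Phys. B289 (1987) 589.

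\end{thebibliography}

\end{document}
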